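\documentclass[nofootinbib,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Epicyclic frequencies of both orbital senses determine\\ the equatorial geometry of rotating wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Epicyclic frequencies are a standard probe of the geometry around a compact object. We solve the associated inverse problem in the equatorial plane of a stationary and axially symmetric spacetime, with no field equations and no fitting functions. We first construct analytic traversable wormholes that share with a Kerr black hole its mass, its spin, and all three frequencies of every stable prograde circular orbit. We then prove that, once retrograde orbits are included, no analytic wormhole imitates a rotating Kerr black hole on any interval of radii. Finally, we show that the azimuthal and radial frequencies of the two senses, paired at equal radius, determine a rotating asymptotically flat equatorial metric up to exactly one constant, the mass. If the weak field is that of General Relativity, they determine the mass as well.
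\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A traversable wormhole (WH) joins two asymptotic regions through a regular throat, with no horizon in between \cite{Morris1988,Teo1998}. From outside it can closely resemble a black hole (BH). One would therefore like to know which observables are able to separate the two, and how much of the metric they contain.

The \emph{epicyclic frequencies} $\{\Omega_\varphi,\Omega_r,\Omega_\theta\}$ of nearly circular geodesics are natural candidates. They depend only on the metric, and they underlie most models of the quasi-periodic oscillations (QPOs) of accreting sources \cite{Ingram2019}.

Earlier work on their information content includes: (1) their computation for given rotating WHs, and the comparison with Kerr and with QPOs \cite{Deligianni2021,Jiang2021}; (2) the extraction of multipole moments, which relies on the vacuum field equations \cite{Ryan1995}; (3) inversions in static spherical symmetry, where radii, redshifts, or a matter model are supplied as well \cite{DeFalco2021,Igata2022,Harada2022,Alipour2026}; (4) the recovery of a metric from a much larger family of unparametrized geodesics \cite{Matveev2011}; (5) non-Kerr metrics that share part of the Kerr frequencies. In the last group, the known Kerr-like WHs and black bounces reproduce $\Omega_\varphi$ and $\Omega_\theta$, but not $\Omega_r$ \cite{Mazza2021,Mimicker2025}. Neshat and Liberati have recently studied analytic metrics that match Kerr in the frequencies of the light ring and of the innermost stable circular orbit (ISCO) \cite{Neshat2026}.

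The closest work is that of De Falco \cite{DeFalco2023}, who treats general stationary and axially symmetric WHs. There, a successful Kerr fit of the frequencies is taken to exclude a WH. For the reconstruction, two frequencies face four unknown metric functions. The frame-dragging function and the circumferential radius are therefore obtained from other observations and fitted with assumed profiles.

Here we show that this external input is unnecessary if both orbital senses are used. The radial frequencies of the two senses yield a closed system of ordinary differential equations for the metric, whose solutions we classify. Our main result, Theorem~\ref{thm:main}, is that the rotating asymptotically flat metrics with given frequencies form exactly a one-parameter family, labeled by the mass. We also settle the status of the Kerr test for analytic WHs: it fails with prograde orbits alone, even for exact data (Theorem~\ref{thm:mimic}), and it is valid with both senses (Theorem~\ref{thm:nogo}). In Sec.~\ref{sec:freq} we fix the setting and derive the frequency formulas; in Sec.~\ref{sec:app} we treat WH detection and then metric reconstruction; Sec.~\ref{sec:end} contains the conclusions.

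\section{Epicyclic frequencies of prograde and retrograde orbits}
\label{sec:freq}
We first specify the class of geometries (Sec.~\ref{sec:teo}) and then write the frequencies in a form suited to inversion (Sec.~\ref{sec:formulas}). We set $G=c=1$, and a prime denotes $\dd/\dd r$.

\subsection{Teo-like wormholes and their equatorial metrics}
\label{sec:teo}
The Teo line element is \cite{Teo1998}
\begin{align}
\dd s^2={}&-N^2\dd t^2+\frac{\dd r^2}{1-b/r}\notag\\
&+r^2K^2\left[\dd\theta^2+\sin^2\theta\,(\dd\varphi-\omega\,\dd t)^2\right],
\label{eq:teo}
\end{align}
where $N,b,K,\omega$ are smooth functions of $(r,\theta)$. We assume symmetry under $\theta\to\pi-\theta$, so that the plane $\theta=\pi/2$ is totally geodesic. Its \emph{equatorial metric} is
\begin{equation}
g=-A\,\dd t^2+2B\,\dd t\,\dd\varphi+C\,\dd\varphi^2+H\,\dd r^2,
\label{eq:metric}
\end{equation}
with $C,H>0$ and $D\equiv AC+B^2>0$. The Teo functions are recovered from
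\begin{equation}
N^2=\frac DC,\quad \omega=-\frac BC,\quad rK=\sqrt C,\quad \frac br=1-\frac1H .
\label{eq:dictionary}
\end{equation}
Our uniqueness results use only Eq.~\eqref{eq:metric}, so they apply equally to BHs and stars in any metric theory of gravity. We adopt the following terminology.
\begin{enumerate}
\item The metric $g$ is a \emph{WH} if the proper distance $l$, defined by $\dd l^2=H\dd r^2$, extends over the whole real line, with $N$, $1/N$, and $1/C$ bounded. This covers the traversable WHs with two asymptotically flat ends. It is \emph{analytic} if $A,B,C$ are real analytic in $l$.
\item It has an \emph{asymptotically flat end of mass} $M>0$ if, in the coordinate $R=\sqrt C\to\infty$,
\begin{equation}
A=1-\frac{2M}{R}+o_2(R^{-1}),\quad B=O_2(R^{-1}),
\label{eq:AF}
\end{equation}
and $g_{RR}\to1$. A subscript $k$ means that the estimate may be differentiated $k$ times.
\item The end is \emph{rotating} if, for some $p\ge1$ and $j\neq0$,
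\begin{equation}
B=-2jR^{-p}+o_2(R^{-p}).
\label{eq:rot}
\end{equation}
A nonzero angular momentum $J$ corresponds to $p=1$ and $j=J$. More generally, Eq.~\eqref{eq:rot} holds for any $B\not\equiv0$ that is analytic in $1/R$.
\item The end has an \emph{Einsteinian weak field} if the remainder of $A$ in Eq.~\eqref{eq:AF} is $o_2(R^{-2})$ and $g_{RR}=1+2M/R+o(R^{-1})$. This is the first post-Newtonian limit of General Relativity.
\end{enumerate}

\subsection{Frequencies in the equatorial plane}
\label{sec:formulas}
General expressions for the frequencies are well known \cite{Abramowicz2005}. We derive the version needed here. Let
\begin{equation}
Q(r,\Omega)=A-2B\Omega-C\Omega^2=N^2-C(\Omega-\omega)^2 .
\end{equation}
With a dot denoting $\dd/\dd t$, timelike geodesics follow from the Lagrangian $-[Q(r,\dot\varphi)-H\dot r^2]^{1/2}$. The circular ones satisfy $\partial_rQ=0$ and $Q>0$.

Suppose that $\partial_rQ$ has two distinct real roots $\Omega_-<\Omega_+$. Then $C'\ne0$ and
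\begin{equation}
\partial_rQ=-C'(\Omega-\Omega_+)(\Omega-\Omega_-),
\label{eq:factor}
\end{equation}
or equivalently
\begin{equation}
A'=-\Omega_+\Omega_-\,C',\qquad B'=-\tfrac12(\Omega_++\Omega_-)\,C'.
\label{eq:AB}
\end{equation}
We write $Q_\pm=Q(r,\Omega_\pm)$ and $W=(\Omega_+-\Omega_-)C'$.

Put $z=\sqrt Q$ and perturb a circular orbit at fixed angular momentum. With subscripts denoting partial derivatives, the linearized equations are
\begin{subequations}
\begin{align}
0&=z_{r\Omega}\,\delta r+z_{\Omega\Omega}\,\delta\dot\varphi,\\
(H/z)\,\delta\ddot r&=-z_{rr}\,\delta r-z_{r\Omega}\,\delta\dot\varphi .
\end{align}
\end{subequations}
On the orbit, $z_{rr}=Q_{rr}/2z$, $z_{r\Omega}=Q_{r\Omega}/2z$, and $z_{\Omega\Omega}=-D/z^3$. Hence $H\Omega_r^2=Q_{rr}/2+Q\,Q_{r\Omega}^2/4D$. Equation~\eqref{eq:factor} gives $Q_{r\Omega}=\mp W$ and $Q_{rr}=\pm W\Omega_\pm'$ at $\Omega=\Omega_\pm$. The radial frequencies of the two senses, which we call $\kappa_\pm$, thus obey
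\begin{equation}
H\kappa_\pm^2=\pm\frac{W\,\Omega_\pm'}{2}+\frac{W^2Q_\pm}{4D}.
\label{eq:master}
\end{equation}
Each sign requires only that the corresponding orbit be timelike. For vertical displacements, reflection symmetry removes the coupling to $\delta r$ and $\delta\dot\varphi$, and
\begin{equation}
\Omega_\theta^2=\frac{\partial_\theta^2Q}{2g_{\theta\theta}},
\label{eq:vertical}
\end{equation}
where $Q$ is now formed from the four-dimensional metric.

A \emph{band} is an interval of $r$ on which $\Omega_-<\Omega_+$ and $Q_\pm>0$. It is \emph{stable} if $\kappa_\pm^2>0$. The \emph{data} of a metric on a band are the four functions
\begin{equation}
\Omega_+(r),\quad\Omega_-(r),\quad\kappa_+^2(r),\quad\kappa_-^2(r).
\label{eq:data}
\end{equation}
Equations~\eqref{eq:AB} and \eqref{eq:master} are covariant under changes of $r$. Thus $r$ carries no information on distances: it is a label, which only tells us which prograde and retrograde orbits lie on the same circle. Two metrics have the same data if the functions \eqref{eq:data} agree after a relabeling. Multiplying $g$ by a constant leaves the data unchanged.

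\section{Wormhole detection and metric reconstruction}
\label{sec:app}
We regard the frequencies as known exactly, leaving aside the problem of extracting them from a signal. We first ask whether Kerr frequencies exclude a WH (Sec.~\ref{sec:det}). We then invert arbitrary data (Sec.~\ref{sec:rec}).

\subsection{Distinguishing a wormhole from a Kerr black hole}
\label{sec:det}
When $\Omega_\pm\ne0$, define $a$ and $Y\neq0$ by
\begin{equation}
1/\Omega_\pm=a\pm Y.
\end{equation}
In Kerr, $a$ is the spin parameter and does not depend on the radius. This is the gravitomagnetic clock effect \cite{Mashhoon1998}. For a constant $a$, let $k=a\partial_t+\partial_\varphi$ and
\begin{subequations}
\begin{align}
\beta&=g(k,\partial_t)=B-aA,\\
\gamma&=g(k,k)=C+2aB-a^2A .
\end{align}
\end{subequations}
Then $D=A\gamma+\beta^2$, and $Q/\Omega^2=AZ^2-2\beta Z-\gamma$ with $Z=1/\Omega-a$. The roots of $\partial_rQ$ are $Z=\pm Y$ if and only if
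\begin{equation}
\beta'=0,\qquad \gamma'=A'Y^2\neq0.
\label{eq:clock}
\end{equation}
In that case $W=2A'Y$ and $\Omega_\pm'=\mp\Omega_\pm^2Y'$, so Eq.~\eqref{eq:master} becomes
\begin{equation}
H\frac{\kappa_\pm^2}{\Omega_\pm^2}=-A'YY'+\frac{A'^2Y^2}{D}\left(AY^2-\gamma\mp2\beta Y\right).
\label{eq:masterY}
\end{equation}

In this subsection the Kerr mass is set to $1$. The Kerr metric has $A=1-2/r$, $\beta=-a$, $\gamma=r^2$, $D=\Delta\equiv r^2-2r+a^2$, and $H=r^2/\Delta$. It follows that $Y=r^{3/2}$ and $\kappa_\pm^2/\Omega_\pm^2=P_\pm/r^2$, where
\begin{subequations}
\begin{align}
q_\pm&=r^3-3r^2\pm2ar^{3/2},\\
P_\pm&=\frac{4q_\pm}{r}-3\Delta=r^2-6r\pm8a\sqrt r-3a^2 .
\end{align}
\end{subequations}
Its prograde vertical frequency $\nu_K$ is \cite{Abramowicz2005}
\begin{equation}
\nu_K^2=\Omega_+^2\left(1-4ar^{-3/2}+3a^2r^{-2}\right).
\end{equation}
For $0\le a<1$, the prograde ISCO radius $r_0$ is the largest zero of $P_+$. It satisfies $r_0>1$, and $\Delta,q_+>0$ for $r\ge r_0$ \cite{Bardeen1972}. The zero is simple, because $P_+'=2q_+/r^2$.

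\subsubsection{Prograde orbits do not exclude a wormhole}
\begin{theorem}
\label{thm:mimic}
For every $0\le a<1$ there is a one-parameter family of real analytic Teo WHs, with two asymptotically flat ends of mass $1$ and angular momentum $a$, such that the throat lies at $r_0$ and, for all $r>r_0$, the prograde frequencies $\Omega_\varphi,\Omega_r,\Omega_\theta$ equal those of Kerr.
\end{theorem}

\begin{proof}
Fix $0<\eta<\Delta(r_0)/4$. For $r\ge r_0$ take
\begin{equation}
A=1-\frac2r-\frac{\eta}{r^4},\qquad\beta=-a,\qquad\gamma=r^2-\frac{4\eta}{r}.
\end{equation}
This means $B=-a(1-A)$ and $C=\gamma+a^2(2-A)$. Since $\gamma'=r^3A'$, Eq.~\eqref{eq:clock} holds with $Y=r^{3/2}$, and $\Omega_\pm$ have their Kerr values. Moreover,
\begin{subequations}
\begin{align}
D&=\Delta-\eta\,\frac{4r-7}{r^2}+\frac{4\eta^2}{r^5}\ge\Delta(r_0)-4\eta>0,\\
C&\ge r_0^2+a^2-4\eta>0,\\
C'&=(r^3-a^2)A'>0,\\
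Q_+&=\Omega_+^2\,(q_++3\eta/r)>0 .
\end{align}
\end{subequations}
The right-hand side of Eq.~\eqref{eq:masterY} with the upper sign equals $(1+2\eta/r^3)P_\eta/D$, where
\begin{align}
P_\eta&=2rA'\left(q_++\frac{3\eta}{r}\right)-3D\notag\\
&=P_++\eta\left(\frac{12r-9}{r^2}+\frac{8q_+}{r^4}\right)+\frac{12\eta^2}{r^5}.
\end{align}
Note that $P_\eta>0$ for $r\geq r_0$, \emph{including} $r=r_0$. We obtain $\kappa_+^2/\Omega_+^2=P_+/r^2$ by choosing
\begin{equation}
H=\left(1+\frac{2\eta}{r^3}\right)\frac{r^2P_\eta}{D\,P_+}.
\label{eq:Hmimic}
\end{equation}
This function is positive for $r>r_0$ and has a simple pole at $r_0$. Thus $b(r_0)=r_0$ and $b'(r_0)<1$, which are the throat and flaring-out conditions.

To leave the equatorial plane, take $K(r)$, $\omega(r)$, and $b(r)$ from Eq.~\eqref{eq:dictionary} and set
\begin{subequations}
\begin{align}
N^2(r,\theta)&=\frac DC\,\exp\left[2s(r)\cos^2\theta\right],\\
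s(r)&=\frac{C^2}{2D}\left[\nu_K^2-(\Omega_+-\omega)^2\right].
\end{align}
\end{subequations}
Equation~\eqref{eq:vertical} gives $\Omega_\theta^2=(\Omega_+-\omega)^2+2sD/C^2=\nu_K^2$.

Now put $r=r_0+u^2$ with $u\in\mathbb R$. Then $H\dd r^2=4u^2H\dd u^2$, and $u^2H$ is positive and analytic, also at $u=0$. The metric \eqref{eq:teo} is therefore analytic on $\mathbb R^2\times S^2$, with $N>0$ everywhere. At both ends $\omega=2a/r^3+O(r^{-5})$, which gives $s=O(r^{-3})$. Also $C=r^2+O(1)$, $N^2=1-2/r+O(r^{-2})$, and $H=1+2/r+O(r^{-2})$. The ends are thus asymptotically flat, with mass $1$ and angular momentum $a$.
\end{proof}

These WHs have an Einsteinian weak field, so an independent measurement of the mass does not expose them. The theorem concerns the orbits off the throat; as in every symmetric WH, the throat itself carries further circular geodesics. As in Refs.~\cite{Morris1988,Teo1998}, the matter source is defined by the field equations and no energy condition is imposed.

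\subsubsection{Both senses together exclude it}
The WHs just constructed reproduce three of the four functions \eqref{eq:data}. The fourth is decisive. Consider the two identities
\begin{subequations}
\label{eq:test}
\begin{align}
\frac1{\Omega_+}+\frac1{\Omega_-}&=2a={\rm const}\neq0,\label{eq:T1}\\
\frac{\kappa_+^2}{\Omega_+^2}-\frac{\kappa_-^2}{\Omega_-^2}&=16\,\frac{\Omega_-+\Omega_+}{\Omega_--\Omega_+}.\label{eq:T2}
\end{align}
\end{subequations}
They involve neither the mass nor the value of the radius.

\begin{theorem}
\label{thm:nogo}
The identities \eqref{eq:test} hold on every band of a rotating Kerr BH. More generally, they hold for every G\"urses--G\"ursey metric \cite{Gurses1975} with $a\ne0$, that is, Kerr with an arbitrary mass function $m(r)$, wherever $\Omega_\pm\neq0$. No analytic WH satisfies them on any open interval of a band.
\end{theorem}

\begin{proof}
Assume Eq.~\eqref{eq:T1}, so that $\beta$ is constant. The difference of the two equations \eqref{eq:masterY} is
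\begin{equation}
H\left(\frac{\kappa_+^2}{\Omega_+^2}-\frac{\kappa_-^2}{\Omega_-^2}\right)=-\frac{4\beta\,\gamma'^2}{D\,Y}.
\end{equation}
The right-hand side of Eq.~\eqref{eq:T2} is $16a/Y$. Hence Eq.~\eqref{eq:T2} is equivalent to
\begin{equation}
-\beta\left(\frac{\dd\gamma}{\dd l}\right)^2=4aD .
\label{eq:key}
\end{equation}
A G\"urses--G\"ursey metric has $A=1-2m(r)/r$, $\beta=-a$, $\gamma=r^2$, and $H=r^2/D$. It satisfies Eqs.~\eqref{eq:clock} and \eqref{eq:key}, which proves the first two claims.

Suppose that an analytic WH satisfies Eqs.~\eqref{eq:test} on an interval. Equation~\eqref{eq:key}, with $\beta$ a constant, then holds for all real $l$ by analyticity, and $\beta\ne0$ since $aD\neq0$. Because $D=N^2C$ has a positive lower bound, so does $|\dd\gamma/\dd l|$. Therefore $\gamma\to-\infty$ at one of the two ends. This contradicts
\begin{equation}
\gamma=-a^2N^2+C(1-a\omega)^2\ge-a^2\sup N^2 .\qedhere
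\end{equation}
\end{proof}

Neither rotation nor analyticity can be dropped. For $a=0$, the WHs of Theorem~\ref{thm:mimic} reproduce both senses. Without analyticity, one can attach a throat to an exact Kerr exterior inside the light rings.

\subsection{Reconstruction of the metric from the frequencies}
\label{sec:rec}
We now drop all assumptions on the form of the data. We invert them first on a finite band (Sec.~\ref{sec:band}) and then on an asymptotically flat end (Sec.~\ref{sec:asym}). In Sec.~\ref{sec:pair} we show how redshifts can replace the radial label.

\subsubsection{Reconstruction on a finite band}
\label{sec:band}
Define
\begin{equation}
\xi=\kappa_-^2\Omega_+'+\kappa_+^2\Omega_-',\qquad X=\kappa_+^2Q_--\kappa_-^2Q_+ .
\end{equation}
The function $\xi$ depends only on the data, while $X$ is linear in $(A,B,C)$. Multiplying the two equations \eqref{eq:master} by $\kappa_\mp^2$ and subtracting eliminates $H$:
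\begin{equation}
WX=2D\,\xi .
\label{eq:elim}
\end{equation}
Wherever $\xi\ne0$ we have $X\ne0$, and Eqs.~\eqref{eq:AB} and \eqref{eq:elim} form the closed system
\begin{subequations}
\label{eq:system}
\begin{align}
C'&=\frac{2(AC+B^2)\,\xi}{(\Omega_+-\Omega_-)\,X},\label{eq:C}\\
B'&=-\tfrac12(\Omega_++\Omega_-)\,C',\\
A'&=-\Omega_+\Omega_-\,C' .
\end{align}
\end{subequations}
The remaining component follows algebraically:
\begin{equation}
H=\frac{W\,(2D\,\Omega_+'+WQ_+)}{4D\,\kappa_+^2}.
\label{eq:H}
\end{equation}
For Kerr with unit mass, $\xi=24a\,\Omega_+^2\Omega_-^2/r$, which has no zeros if $a\ne0$.

To describe the degenerate case, let $\bm G=(A,B,C)$, $\bm v_\pm=(1,-2\Omega_\pm,-\Omega_\pm^2)$, and $\bm w=\kappa_+^2\bm v_--\kappa_-^2\bm v_+$. Then $Q_\pm=\bm v_\pm\cdot\bm G$ and $X=\bm w\cdot\bm G$.

\begin{theorem}
\label{thm:band}
Let $I$ be a stable band of a metric $g$.
\begin{enumerate}
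\item Suppose that $\xi$ has no zeros on $I$. A metric with $Q_\pm>0$ has the data of $g$ if and only if it solves Eqs.~\eqref{eq:system} and \eqref{eq:H}. It is determined on $I$ by the value of $\bm G$ at one radius. On a compact subinterval, every value close enough to that of $g$ occurs.
\item If $\xi\equiv0$ and $\bm w\times\bm w'$ has no zeros on $I$, the data determine $g$ up to a constant factor.
\item If $\xi\equiv0$ and $\bm w\times\bm w'\equiv0$ on $I$, then $g$ is locally static: it is diagonal in suitable constant linear combinations of $t$ and $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity was shown above. Conversely, a solution has $C'\ne0$, and by Eq.~\eqref{eq:AB} its azimuthal frequencies are $\Omega_\pm$. Equation~\eqref{eq:H} is the upper sign of Eq.~\eqref{eq:master}, and Eq.~\eqref{eq:elim} then gives the lower sign. The system \eqref{eq:system} is smooth where $X\ne0$, so its solutions are unique and depend continuously on the initial value. The conditions $C,D,H,Q_\pm>0$ and $X\neq0$ persist under small changes on a compact interval.

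(2) Equation~\eqref{eq:elim} gives $\bm w\cdot\bm G=0$. Since $\bm v_\pm\cdot\bm G'=0$, we have $\bm w\cdot\bm G'=0$, and hence $\bm w'\cdot\bm G=0$. Thus $\bm G=\mu\,\bm n$ with $\bm n=\bm w\times\bm w'$. The condition $\bm v_+\cdot\bm G'=0$ reads
\begin{equation}
\frac{\mu'}{\mu}=-\frac{\bm v_+\cdot\bm n'}{\bm v_+\cdot\bm n},
\end{equation}
where the denominator is $Q_+/\mu\ne0$. This fixes $\mu$ up to a constant factor, and Eq.~\eqref{eq:H} gives $H$.

(3) The nonzero vector $\bm w$ has constant direction, so $\bm w(r_1)\cdot\bm G(r)=0$ for all $r$ and a fixed $r_1\in I$. Let $k_\pm=\partial_t+\Omega_\pm\partial_\varphi$ and $e_{1,2}=\kappa_+k_-\pm\kappa_-k_+$, with all coefficients frozen at $r_1$. These two Killing vectors are independent, and $g(e_1,e_2)=-\bm w(r_1)\cdot\bm G(r)=0$.
\end{proof}

For an analytic metric that is not locally static, case 1 or case 2 holds on some subinterval. The data then leave at most two constants besides the overall factor. The static case is a true exception. If $B\equiv0$, the two equations \eqref{eq:master} coincide, so one can deform $C(r)$ by an arbitrary small function and solve for $A$ and $H$.

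In case 1 the inversion is also stable on compact subintervals. The right-hand sides of Eqs.~\eqref{eq:system} and \eqref{eq:H} are smooth in $\bm G$, $\Omega_\pm$, $\Omega_\pm'$, and $\kappa_\pm^2$. By Gr\"onwall's inequality, small errors in the initial value, in $\Omega_\pm$ (in the $C^1$ norm), and in $\kappa_\pm^2$ (in the $C^0$ norm) produce at most proportional errors in $A,B,C,H$.

\subsubsection{Reconstruction of an asymptotically flat end}
\label{sec:asym}
It remains to fix the constants by conditions at infinity. This needs care, because there $X$ is a small difference of two nearly equal terms, and Eq.~\eqref{eq:C} is singular.

\begin{theorem}
\label{thm:main}
Let $g$ have a rotating asymptotically flat end of mass $M$. Then all sufficiently large radii form a stable band with $\xi\neq0$, and the following statements hold.
\begin{enumerate}
\item For every $\tilde M>0$ there is, near infinity, exactly one asymptotically flat metric $\tilde g$ of mass $\tilde M$ with the same data as $g$. If $p=1$, then $\tilde J/\tilde M=J/M$.
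\item If $\tilde M=M$, then $\tilde g=g$ on every stable band $(r_*,\infty)$ on which the data agree and $\xi$ has no zeros.
\item If $\tilde M=M$ and both metrics are analytic WHs, they coincide everywhere, including the throat and the second end.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: asymptotics of the data.} Use the circumferential radius of $g$ as the label, so that $C=r^2$. Write $\Omega_\pm=\sigma\pm\Omega_0$ and $\Pi=-\Omega_+\Omega_-$. Equations~\eqref{eq:AF}, \eqref{eq:rot}, and \eqref{eq:AB} give
\begin{subequations}
\label{eq:asym}
\begin{align}
\Pi&=\frac{A'}{2r}=Mr^{-3}\,[1+o_1(1)],\\
\sigma&=-\frac{B'}{2r}=-pj\,r^{-p-2}\,[1+o_1(1)],\\
\Omega_0&=\sqrt{\Pi+\sigma^2}=\sqrt M\,r^{-3/2}\,[1+o_1(1)].
\end{align}
\end{subequations}
The two roots are real and distinct, since $\Pi>0$. Also $W=4r\Omega_0$, $Q_\pm\to1$, and $D/r^2\to1$. Equation~\eqref{eq:master} then gives $\kappa_\pm^2/\Omega_0^2\to1$, so large radii form a stable band.

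Next, $Q_+-Q_-=-4\Omega_0(B+C\sigma)=O(\Omega_0r^{-p})$, and
\begin{equation}
H(\kappa_+^2-\kappa_-^2)=W\sigma'+\frac{W^2}{4D}(Q_+-Q_-).
\end{equation}
The second term on the right is smaller than the first by a factor $O(1/r)$. Therefore
\begin{equation}
\epsilon\equiv\frac{\kappa_+^2-\kappa_-^2}{\kappa_+^2+\kappa_-^2}=\frac{2p(p+2)j}{\sqrt M}\,r^{-p-1/2}\,[1+o(1)].
\label{eq:eps}
\end{equation}
In particular, $\epsilon\ne0$ and $\Omega_0/\epsilon=O(r^{p-1})$.

\emph{Step 2: removal of the singular factor.} For any triple $(A,B,C)$ we have $X=(\kappa_+^2-\kappa_-^2)\,U$, where
\begin{equation}
U=A-2B\sigma-C(\sigma^2+\Omega_0^2)+\frac{2\Omega_0}{\epsilon}(B+C\sigma).
\label{eq:U}
\end{equation}
Equation~\eqref{eq:elim} thus takes the form
\begin{equation}
(\ln C)'=f\,\Phi,\qquad\Phi=\frac{A+B^2/C}{U},
\label{eq:logC}
\end{equation}
where $f=\xi/[\Omega_0(\kappa_+^2-\kappa_-^2)]$ depends only on the data. For $g$ itself, $U$ and $\Phi$ are $1+O(1/r)$, and $(\ln C)'=2/r$. Hence
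\begin{equation}
f=2/r+O(r^{-2}),
\label{eq:f}
\end{equation}
and $\xi\ne0$ at large $r$.

\emph{Step 3: an integral equation.} Let $\tilde g$ be asymptotically flat, with mass $\tilde M$ and the same data. Write $\tilde C=\tilde R^2=r^2e^{y}$. Since $\Pi\tilde R^3\to\tilde M$, we have $y\to y_\infty\equiv\frac23\ln(\tilde M/M)$. Integrating Eq.~\eqref{eq:AB} by parts, with $\tilde A\to1$ and $\tilde B\to0$, gives
\begin{subequations}
\label{eq:ABint}
\begin{align}
\tilde A&=1+\Pi\,\tilde C+\int_r^\infty\Pi'\,\tilde C\,\dd\rho,\\
\tilde B&=-\sigma\,\tilde C-\int_r^\infty\sigma'\,\tilde C\,\dd\rho .
\end{align}
\end{subequations}
These formulas make $\Phi$ a functional $\Phi[y]$. Equation~\eqref{eq:logC} becomes
\begin{equation}
y(r)=y_\infty-\int_r^\infty\left(f\,\Phi[y]-\frac2\rho\right)\dd\rho .
\label{eq:fixed}
\end{equation}

\emph{Step 4: contraction.} Let $\mathcal B$ be the complete metric space of continuous functions on $[r_1,\infty)$ with $\|y-y_\infty\|\le1$ in the supremum norm. Below, $c$ denotes constants that do not depend on $r_1$ when $r_1$ is large. For $y\in\mathcal B$, Eqs.~\eqref{eq:asym} and \eqref{eq:ABint} give
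\begin{equation}
|\tilde A-1|\le\frac cr,\qquad|\tilde B|\le\frac c{r^p},\qquad\frac1c\le\frac{\tilde C}{r^2}\le c .
\end{equation}
For $y_1,y_2\in\mathcal B$, the differences of $\tilde A$, $\tilde B$, and $\tilde C$ are at most $c\|y_1-y_2\|$ times $r^{-1}$, $r^{-p}$, and $r^2$, respectively. The only large coefficient in Eq.~\eqref{eq:U} is $\Omega_0/\epsilon=O(r^{p-1})$, and it multiplies a quantity of order $r^{-p}$. Consequently, for large $r_1$,
\begin{equation}
|\Phi[y]-1|\le\frac cr,\qquad|\Phi[y_1]-\Phi[y_2]|\le\frac cr\,\|y_1-y_2\| .
\end{equation}
By Eq.~\eqref{eq:f}, the right-hand side of Eq.~\eqref{eq:fixed} lies within $c/r$ of $y_\infty$ and has Lipschitz constant at most $c/r_1$. For large $r_1$ it is a contraction of $\mathcal B$, with a unique fixed point. The function $y$ of Step 3 belongs to $\mathcal B$ once $r_1$ is large. This proves uniqueness of $\tilde A,\tilde B,\tilde C$ near infinity, and Eq.~\eqref{eq:H} fixes $\tilde H$.

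\emph{Step 5: existence.} The fixed point is of class $C^1$, with $y'=O(r^{-2})$. The resulting $\tilde A,\tilde B,\tilde C$ solve the system \eqref{eq:system}, so they are smooth. With $\lambda=(\tilde M/M)^{1/3}$, both $\tilde R/r$ and $\dd\tilde R/\dd r$ tend to $\lambda$. The relations $\dd\tilde A/\dd\tilde R=2\tilde R\,\Pi$ and $\dd\tilde B/\dd\tilde R=-2\tilde R\,\sigma$, together with Eq.~\eqref{eq:asym}, give Eqs.~\eqref{eq:AF} and \eqref{eq:rot} with mass $\lambda^3M=\tilde M$ and $\tilde j=\lambda^{p+2}j$. Moreover $\tilde W/W\to\lambda^2$, $\tilde D/D\to\lambda^2$, and $\tilde Q_\pm\to1$. Equation~\eqref{eq:H} then gives $\tilde H\to\lambda^2$, that is, $\tilde g_{\tilde R\tilde R}\to1$. By Theorem~\ref{thm:band}, $\tilde g$ has the data of $g$. This proves statement 1.

\emph{Step 6: continuation.} If $\tilde M=M$, uniqueness gives $\tilde g=g$ near infinity. Statement 2 follows from Theorem~\ref{thm:band}. After a shift of $l$, the functions $A,B,C$ of the two metrics agree on a half-line, and statement 3 follows from analyticity.
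\end{proof}

The mass is thus the only quantity that must be supplied from outside, and in general it cannot be dispensed with. A standard weak-field assumption is enough to fix it.

\begin{corollary}
Among rotating asymptotically flat metrics with an Einsteinian weak field, the data alone determine the metric, in the sense of statements 2 and 3 of Theorem~\ref{thm:main}. The mass is
\begin{equation}
M=\lim_{r\to\infty}\frac1{\Omega_+}\left[\frac16\left(1-\frac{\kappa_+^2}{\Omega_+^2}\right)\right]^{3/2}.
\label{eq:mass}
\end{equation}
\end{corollary}

\begin{proof}
Take $C=r^2$. Now $\Omega_+$ and $\Omega_0$ both equal $\sqrt M r^{-3/2}[1+o_1(1/r)]$. Up to terms $o(1/r)$, we have $Q_+=1-3M/r$, $D/r^2=1-2M/r$, and $H=1+2M/r$. Equation~\eqref{eq:master} gives the usual periastron advance, $\kappa_+^2/\Omega_+^2=1-6M/r+o(1/r)$, and Eq.~\eqref{eq:mass} follows.
\end{proof}

\subsubsection{Reconstruction without a radial label}
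\label{sec:pair}
So far we have assumed that the two senses can be paired at equal radius. The pairing can be computed if the redshift $\dd\tau/\dd t$ of the orbits is known. This is the frequency ratio of light received along the symmetry axis, a familiar invariant of circular motion \cite{Detweiler2008}. Let $F_\pm(\Omega)=(\dd\tau/\dd t)^2$ for the orbit of either sense with angular velocity $\Omega$.

\begin{theorem}
\label{thm:redshift}
Let $I$ be a band with $C'>0$, $\Omega_-<0<\Omega_+$, and $\Omega_+'<0<\Omega_-'$. At the prograde orbit with angular velocity $\Omega$,
\begin{subequations}
\label{eq:legendre}
\begin{align}
C&=\max_{\bar\Omega\in\Omega_-(I)}\frac{F_+(\Omega)+(\bar\Omega-\Omega)\,\partial_\Omega F_+(\Omega)-F_-(\bar\Omega)}{(\bar\Omega-\Omega)^2},\\
B&=-C\Omega-\tfrac12\partial_\Omega F_+,\\
A&=F_+-\Omega\,\partial_\Omega F_+-C\Omega^2 .
\end{align}
\end{subequations}
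The maximum is attained only at the retrograde orbit of the same radius. Wherever $\kappa_+\ne0$, Eq.~\eqref{eq:H} then gives $H$, with $\Omega$ as the radial coordinate.
\end{theorem}

\begin{proof}
We have $F_\pm(\Omega_\pm(r))=Q(r,\Omega_\pm(r))$. Since $\partial_rQ=0$ on the orbit, $\partial_\Omega F_+=\partial_\Omega Q$ there. For $\Omega=\Omega_+(r)$ and any $\bar\Omega$, it follows that
\begin{equation}
Q(r,\bar\Omega)=F_+(\Omega)+(\bar\Omega-\Omega)\,\partial_\Omega F_+(\Omega)-C(\bar\Omega-\Omega)^2 .
\label{eq:parabola}
\end{equation}
Comparing coefficients gives $A$ and $B$. Now let $\bar\Omega=\Omega_-(\bar r)$. By Eq.~\eqref{eq:factor}, the function $\rho\mapsto Q(\rho,\bar\Omega)$ increases for $\rho<\bar r$ and decreases for $\rho>\bar r$. Hence $Q(r,\bar\Omega)\le F_-(\bar\Omega)$, with equality only if $\bar r=r$. Inserting Eq.~\eqref{eq:parabola} gives the formula for $C$.
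\end{proof}

This inversion needs no integration constant, no mass, and no information from outside the band. It also covers static metrics. For Schwarzschild, $F_\pm=1-3|M\Omega|^{2/3}$, and the maximum at $\bar\Omega=-\Omega$ gives $C=(M/\Omega^2)^{2/3}$, as it should.

\section{Conclusions}
\label{sec:end}
We have determined what the azimuthal and radial frequencies of circular orbits say about a stationary and axially symmetric equatorial metric. Prograde orbits cannot rule out a WH, even when the vertical frequency, the mass, and the angular momentum are known too. With both senses, the two identities \eqref{eq:test} separate every analytic WH from every rotating Kerr BH, on an arbitrarily narrow band (Sec.~\ref{sec:det}).

For the reconstruction, the two fitted profiles of Ref.~\cite{DeFalco2023} are replaced by the exact system \eqref{eq:system}. On a rotating asymptotically flat end its solutions are labeled by the mass alone, and Eq.~\eqref{eq:dictionary} returns the lapse, the frame dragging, the circumferential radius, and the radial metric (Sec.~\ref{sec:rec}). With redshifts, the explicit formulas \eqref{eq:legendre} do the same on a finite band.

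These are statements about ideal data, and they have clear limits. A single accretion disk provides only one sense of rotation; Theorem~\ref{thm:mimic} shows that this cannot be remedied by measuring its frequencies more accurately. The relative splitting \eqref{eq:eps}, on which the inversion rests, is small at large radii and for slow rotation. Finally, the passage from the observed band to the throat uses analytic continuation, for which we have no error bound.

Three questions remain open: (1) whether finite eccentricities can substitute for the retrograde orbits; (2) whether uniqueness persists across isolated zeros of $\xi$ for metrics that are only smooth; (3) which additional orbits are needed to recover the metric away from the equatorial plane.

\end{document}
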